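\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sln}[1]{\mathfrak{sl}_{#1}}
\newcommand{\Bp}{\mathcal B_p}
\newcommand{\Ap}{\mathcal A_p}
\newcommand{\G}{\mathcal G}
\newcommand{\Ver}{\mathcal V}
\newcommand{\sS}{\mathsf S}
\newcommand{\sm}{\mathsf s}
\newcommand{\Lab}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
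\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{Verlinde's Formula for Higher Rank $\Bp$ Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex algebras $\Bp(\g)$ are attached to a simply-laced simple Lie algebra $\g$ and an integer $p\geq 2$. In type $A$ they are the conjectural chiral algebras of a family of Argyres-Douglas theories. For $\g=\sln2$, Auger, Creutzig, Kanade and Rupert matched the modular data of their atypical characters with Hopf links coming from an unrolled quantum group.

We extend that theorem to all $\g$ and $p$. The atypical characters are sums of meromorphic quasi-Jacobi forms and span a finite-dimensional quotient of a Grothendieck ring. Their $S$-coefficients are splines, on which Hopf links act as differential operators. This gives a Verlinde formula for the quotient ring, which is not semisimple unless $\g=\sln2$ or $(\g,p)=(\sln3,2)$. The parts of top weight obey a Verlinde formula of the classical shape. We also answer a question of Creutzig on the vacuum character, and show that its specialization solves a monic modular differential equation.
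\end{abstract}

\section{Introduction}

This paper is about the modular data of the vertex algebras $\Bp(\g)$. For $\g=\sln2$, Auger, Creutzig, Kanade and Rupert \cite{ACKR} showed that the normalized $S$-matrix of atypical characters is the complex conjugate of a normalized Hopf link matrix, and they deduced Verlinde's formula. We prove such a theorem in every rank. Four subjects meet in its statement and proof, and we go through them first.

\subsection{Quantum groups and vertex algebras}

The algebra $\Bp(\g)$ of \cite{C2} extends the product of a Heisenberg algebra and a higher rank singlet algebra, the torus orbifold of a Feigin-Tipunin algebra \cite{FT,Su}. Singlet modules are expected to correspond to weight modules of the unrolled restricted quantum group of $\g$ at $e^{\pi i/p}$. Then $\Bp(\g)$ corresponds to a commutative algebra object $\Ap$, and its modules to the braided category $\Rep^0\Ap$ of local modules.

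For $\sln2$ this picture is now established. The singlet correspondence is proved in \cite{CLR}, the tensor structure predicted in \cite{ACKR} is obtained for the vertex algebra in \cite{CMY}, and $\Bp(\sln2)$ is identified with a subregular $W$-algebra in \cite{ACGY}. In higher rank $\Rep^0\Ap$ was constructed by Creutzig and Rupert \cite{CRu}. To our knowledge the correspondence is still conjectural there; see \cite{Le} for a conditional proof. We neither prove nor use it. As in \cite{ACKR}, tensor products and Hopf links are those of $\Rep^0\Ap$, while characters are explicit series coming from the vertex algebra.

\subsection{Verlinde's formula in logarithmic conformal field theory}

In a rational theory Verlinde's formula holds because ratios of $S$-coefficients of characters are ratios of Hopf links. Versions for finite non-semisimple theories are studied in \cite{FHST,CG}. For theories with a continuum of simple modules, Creutzig and Ridout \cite{CRi} proposed a formula based on resolutions by typical modules, whose characters are distributions. Creutzig \cite{C3} proved it under hypotheses that include the existence of a rigid vertex tensor category. For the higher rank singlet, regularized modular properties and quantum dimensions were studied in \cite{CM}.

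We are concerned with the other half of \cite{ACKR}, in which atypical characters are meromorphic functions. One has to find their modular transformations and the linear relations among them, and then decide which ring the transformations compute. For $\sln2$ the transformations are in \cite{C1}, and the ring is semisimple \cite{ACKR}. In higher rank the ring turns out to have a radical, and the $S$-transformation determines the whole ring, radical included.

\subsection{Argyres-Douglas theories}

Creutzig \cite{C2} observed that the vacuum character formula of $\Bp(\sln N)$ is the Schur index proposed by Buican and Nishinaka \cite{BN} for the theory of type $(A_{N-1},A_{N(p-1)-1})$. Module characters are related to surface defects in \cite{NSZ}. Question 1 of \cite{C2} asks whether the character continues to a meromorphic Jacobi form and has a product form. Question 2 anticipates a modular differential equation for its specialization, as conjectured for Schur indices in \cite{BR}.

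Quasi-Jacobi forms appear in closed formulas for Schur indices of certain gauge theories \cite{PP,PY}. There are also general modularity theorems for quasi-lisse vertex algebras \cite{AK,AEL}, but we know of no proof that $\Bp(\g)$ is quasi-lisse in general.

\subsection{Indefinite theta series}

If $\g$ has rank $r$, the characters are theta series of signature $(r,r)$ weighted by weight multiplicities. Indefinite theta series usually need completion by error functions \cite{Zw,ABMP}. Walls orthogonal to isotropic vectors need no such completion, as is known from \cite{GZ,Zw}; see also \cite{WR}.

Our starting point is that weight multiplicity, as a function of the highest weight and the weight together, has only such walls. We show that any series of this kind supported in the positive cone is a finite sum of derivatives of products of Kronecker functions. The argument is modeled on the generation of the Steinberg module by apartments, familiar from modular symbols \cite{Gu}. The Brion-Vergne formula for partition functions \cite{BV,SV} then brings in the Hopf links.

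\subsection{Results}

Let $\g$ have rank $r$, positive roots $\Delta_+$, root and weight lattices $Q\subset P$, Weyl group $W$ with sign $\epsilon$, Weyl vector $\rho$, highest root $\theta$ and Coxeter number $h$. Let $\h$ be the real span of the roots, with $(\alpha,\alpha)=2$ for roots $\alpha$. Put
\[
d=|\Delta_+|-r,\qquad P_p=\{\sigma\in P: \sigma \text{ strictly dominant},\ (\sigma,\theta)<p\},
\]
and write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. On $V=\h\oplus\h$, with elements $X=(X^+,X^-)$, set
\[
\ip XY=\frac{(X^+,Y^+)-(X^-,Y^-)}p,\qquad X^2=\ip XX,\qquad \kappa(X)=\frac{X^--X^+}p .
\]
The group $W$ acts on the first summand only. We write $\bar x=(x,x)$ and $\varrho=(\rho,0)$. Let
\[
\Lambda=\{X\in P\oplus P: X^+-X^-\in Q\},\qquad L=p\Lambda .
\]
The lattice $L$ is even, its dual is $\Lambda$, and $|\Lambda/L|=p^{2r}$. Fix $\gamma_0\in(1-p)\rho+Q$, with $\gamma_0=0$ whenever possible, for instance if $p$ is odd. Our set of labels is $\Lab=\Lambda+p\varrho$. It contains $a_0=(\rho,\gamma_0)$, and we put $\tilde a=a-p\varrho\in\Lambda$ for $a\in\Lab$.

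A label $a=(\sigma,\gamma)$ gives a class $[E_a]$ in the Grothendieck ring of $\Rep^0\Ap$, induced from the Weyl module of highest weight $\sigma-\rho$. These classes span a $\CC$-algebra $\G$ with unit $\one=[E_{a_0}]$. The corresponding character is
\begin{equation}\label{eq:char}
\ch_a(z;\tau)=\frac1{\eta(\tau)^{2r}}\sum_{x\in\Lambda+\varrho}m(x)\,q^{(a-px)^2/2}\,e(\ip{a-px}{\zeta}),\qquad \zeta=(0,z),\quad z\in\h_\CC .
\end{equation}
Here $m(\nu,\mu)$ is the multiplicity of $\mu$ in the simple $\g$-module of highest weight $\nu-\rho$, extended $W$-antisymmetrically in $\nu$. Section \ref{sec:background} gives the details.

Our Jacobi forms of weight $j$ have the factor $\tau^je(-|z|^2/2p\tau)$ under $S$. The elliptic operators are $z\mapsto z+\lambda$ and
\[
(U^\lambda f)(z;\tau)=q^{-|\lambda|^2/2p}\,e(-(\lambda,z)/p)\,f(z+\lambda\tau;\tau).
\]
Invariance is required under a congruence subgroup and for $\lambda$ in a sublattice of finite index in $Q$. A \emph{quasi-Jacobi form} is the constant term of a polynomial in $\im z/\im\tau$, with meromorphic coefficients, that has this invariance. The polynomial is called its \emph{completion}.

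\begin{theorem}\label{thm:char}
Let $p\geq2$.
\begin{enumerate}
\item If $\sigma=\rho$ or $\sigma\in P_p$, then \eqref{eq:char} converges on a non-empty open set and continues meromorphically to $\h_\CC\times\HH$. Definition \ref{def:char} gives a meromorphic function $\ch_a$ for every label, and $\ch[E_a]=\ch_a$ defines a linear map on $\G$.
\item There is a decomposition $\ch[M]=\sum_{j=0}^d\ch^{(j)}[M]$, linear in $M\in\G$, in which $\ch^{(j)}[M]$ is a quasi-Jacobi form of weight $j$.
\item The kernel of $\ch$ is an ideal of finite codimension. So the characters span a finite-dimensional algebra $\Ver=\G/\ker(\ch)$.
\end{enumerate}
\end{theorem}

\subsubsection{Modular data and Verlinde's formula}

The normalized Hopf links of $M\in\G$ with all simple objects, typical ones included, are the values of one trigonometric polynomial $H_M$, given in \eqref{eq:H}. For $t\in\h$ let $\Delta_t=\{\alpha\in\Delta_+:(\alpha,t)\in\ZZ\}$, and put
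\[
\Sigma=\{b\in V: b^+-b^-\in Q,\ \Delta_{b^+}\text{ spans }\h\}.
\]
This is a finite union of cosets of $\Lambda$.

A \emph{chamber} is a component of the complement in $\h$ of the hyperplanes spanned by roots, and $C(X)$ is the chamber containing $\kappa(X)$. A \emph{spline} is a family $(f_C)$ of polynomials on $\h$, indexed by chambers, with $f_C=0$ if $C$ lies outside the cone generated by $\Delta_+$. Power series in $D=\nabla/2\pi i$ act on splines chamber by chamber. We always write $y=\im\zeta/\im\tau$, and \emph{generic} means outside a locally finite union of hyperplanes. A primed sum is one in which the terms in each $W$-orbit are added first.

\begin{theorem}[Verlinde's formula]\label{thm:main}
Let $p\geq2$.
\begin{enumerate}
\item For $M\in\G$ there are unique splines $\sS^\chi_{M,b}$, $b\in\Sigma/L$, such that
\begin{equation}\label{eq:Strans}
\ch[M]\Big(\frac z\tau;-\frac1\tau\Big)=\frac{e(\zeta^2/2\tau)}{\eta(\tau)^{2r}}\sideset{}{'}\sum_{X\in\Sigma}\big(\sS^\chi_{M,X}\big)_{C(X+y)}\big(\kappa(\tau X+\zeta)\big)\,q^{X^2/2}e(\ip X\zeta),
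\end{equation}
with absolute convergence for generic $y$. They have degree at most $d$, and
\begin{equation}\label{eq:compare}
\sS^\chi_{M,b}=H_M(\bar D-b)\,\sS^\chi_{\one,b}.
\end{equation}
\item Let $\sS^\chi_{M,b}/\sS^\chi_{\one,b}$ denote any constant coefficient differential operator that sends $\sS^\chi_{\one,b}$ to $\sS^\chi_{M,b}$. The structure constants of $\Ver$ in a basis $M_1,\dots,M_n$ are the unique solution of
\begin{equation}\label{eq:logVer}
\frac{\sS^\chi_{M_i,b}}{\sS^\chi_{\one,b}}\,\sS^\chi_{M_j,b}=\sum_kN_{ij}^k\,\sS^\chi_{M_k,b}\qquad\text{for all }b\in\Sigma/L .
\end{equation}
\item Let $p\geq h$. The kernel of $\ch^{(d)}$ is the ideal of classes whose Hopf links with all $E_{(\sigma,\gamma)}$, $\sigma\in P_p$, vanish. The quotient $\G^{\rm ss}$ has a basis $[E_a]$, $a\in\Lambda_p$, with $p^r|P_p|/|P/Q|$ elements. The completions of the $\ch^{(d)}[E_a]$ transform as a vector-valued Jacobi form of weight $d$, with the symmetric unitary $S$-matrix
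\begin{equation}\label{eq:smatrix}
\sm^\chi_{a,a'}=\Big(\frac ip\Big)^r\sum_{w\in W}\epsilon(w)\,e(-\ip{w\tilde a}{\tilde a'}).
\end{equation}
With $*$ denoting complex conjugation, the Hopf links and the structure constants of $\G^{\rm ss}$ satisfy
\begin{equation}\label{eq:ssVer}
\frac{\sm^{\chi*}_{a,a'}}{\sm^{\chi*}_{a_0,a'}}=\frac{\sS^{\rm Hopf}_{E_a,E_{a'}}}{\sS^{\rm Hopf}_{\one,E_{a'}}},\qquad
N_{a,a'}^{a''}=\sum_{n\in\Lambda_p}\frac{\sm^\chi_{a,n}\,\sm^\chi_{a',n}\,\sm^{\chi*}_{a'',n}}{\sm^\chi_{a_0,n}}.
\end{equation}
These constants are integers. They are non-negative if $p$ is odd or $\rho\in Q$.
\end{enumerate}
\end{theorem}

For $\g=\sln2$ we have $d=0$ and $\Ver=\G^{\rm ss}$. Part 3 with $p$ odd then recovers the atypical Verlinde theorem \cite[Theorem 4, parts 2 and 3]{ACKR}. We do not revisit the distributional characters of typical modules treated in part 1 of that theorem.

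\subsubsection{The example of $\sln3$ and the vacuum character}

In type $A$ the series in \eqref{eq:Strans} is again a combination of characters, with coefficients polynomial in $\tau$ and $z$ (Proposition \ref{prop:typeA}). For $\sln3$ we find in Corollary \ref{cor:sl3} that
\[
\dim\Ver=\frac{p^2(p-1)(5p-4)}6,\qquad\text{whereas}\qquad \dim\G^{\rm ss}=\frac{p^2(p-1)(p-2)}6\quad(p\geq3).
\]
For $p=2$ the first number is $4$. This is the number of admissible weights of $L_{-3/2}(\sln3)$, which is isomorphic to $\mathcal B_2(\sln3)$ \cite{A}. For $p=3$ the two dimensions are $33$ and $3$.

Let $\mathcal I(z;\tau)$ be the series \eqref{eq:char} with $a=\varrho$. It is the vacuum character in the normalization of \cite{C2}.

\begin{theorem}\label{thm:vacuum}
Let $p\geq2$.
\begin{enumerate}
\item If $\g=\sln2$ or $(\g,p)=(\sln3,2)$, then every $\ch[M]$ is a meromorphic Jacobi form of weight $0$ and $\Ver$ is semisimple. In all other cases $\Ver$ is not semisimple, and $\mathcal I$ satisfies no elliptic transformation law of any index. In particular $\mathcal I$ is then neither a Jacobi form nor a quotient of products of theta functions.
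\item The functions $\mathcal I(0;g\tau)$, $g\in SL_2(\ZZ)$, span a finite-dimensional space, and $\mathcal I(0;\tau)$ solves a monic modular linear differential equation with coefficients in $\CC[E_4,E_6]$.
\end{enumerate}
\end{theorem}

\section{Background}\label{sec:background}

\subsection{The unrolled quantum group and the algebra object $\Ap$}

We follow \cite{CRu}. Let $\mathcal C$ be the Deligne product of two categories. The first consists of the finite-dimensional modules with real weights over the unrolled restricted quantum group of $\g$ at $e^{\pi i/p}$. The second is generated by the Fock modules $\mathsf F_\gamma$ of charge $\gamma/\sqrt{-p}$, $\gamma\in\h$. Objects of $\mathcal C$ are graded by weights $A\in V$. The category is rigid and braided, and the Cartan part of the monodromy is $e(\ip A{A'})$.

The one-dimensional modules $\CC_{p\lambda}$, $\lambda\in P$, give the commutative algebra object
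\[
\Ap=\bigoplus_{\lambda\in P}\CC_{p\lambda}\boxtimes\mathsf F_{p\lambda}.
\]
Induction $\mathscr F$ is exact and monoidal. By \cite{CRu}, the simple local modules are induced from the simple objects whose weights satisfy $A^+-A^-\in Q$. The inducing object is unique up to tensoring with a summand of $\Ap$.

For strictly dominant $\sigma\in P$ let $V(\sigma-\rho)$ be the Weyl module of Lusztig's quantum group, restricted to the unrolled one. For $a=(\sigma,\gamma)\in\Lab$ put
\[
E_a=\mathscr F\big(V(\sigma-\rho)\boxtimes\mathsf F_{\gamma-\gamma_0}\big).
\]
This is a local module with highest weight $a-a_0$, and it is simple for $\sigma\in P_p$ \cite{AP}. We extend the notation to all labels by $[E_{wa}]=\epsilon(w)[E_a]$. Classes in $\mathcal C$ are determined by weights, so the span $\G$ of the $[E_a]$ is a ring.

For an object $O$ with weights in $\Lambda$ and $M=\mathscr F(O)$, define
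\begin{equation}\label{eq:H}
H_M(Y)=\sum_A\dim O_A\;e(\ip AY),\qquad Y\in V_\CC,\quad Y^+-Y^-\in Q .
\end{equation}
The weights of $\Ap$ pair integrally with these $Y$. Hence $M\mapsto H_M$ is a well-defined ring homomorphism on $\G$. Weyl's character formula reads
\begin{equation}\label{eq:Weyl}
H_{E_a}\,\mathcal N_{a_0}=\mathcal N_a,\qquad\text{where}\quad \mathcal N_v(Y)=\sum_{w\in W}\epsilon(w)\,e(\ip{wv}Y)\quad(v\in V).
\end{equation}

We use the pivotal structure that acts on weight $A$ by $e(\ip A{\tilde a_0})$. This is the usual pivot $K_{2\rho}^{1-p}$, multiplied by a character of the Fock grading if $\gamma_0\neq0$. It is trivial on $\Ap$, and Hopf links of induced modules are computed in $\mathcal C$.

The open Hopf link of $M$ around $M'$ is the partial trace over $M$ of the monodromy. On a highest weight vector of $M'$ of weight $A'$, the non-Cartan terms of the first $R$-matrix vanish. Those of the second shift the weights of $M$, so they have trace zero; compare \cite[Lemma 6.6]{CGP}. The open Hopf link therefore acts on this vector by $H_M(A'+\tilde a_0)$. For simple $M'$ this scalar is the normalized Hopf link. In particular
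\begin{equation}\label{eq:Hopf}
\sS^{\rm Hopf}_{M,E_{a'}}\big/\sS^{\rm Hopf}_{\one,E_{a'}}=H_M(\tilde a').
\end{equation}

\subsection{The algebra $\Bp(\g)$ and its characters}

Let $\sigma\in P$ be strictly dominant with $(\sigma,\theta)\leq p$. By Sugimoto's character formula \cite{Su}, the Feigin-Tipunin modules with parameter $(\sigma-\rho)/\sqrt p$ have weight spaces $M_{\sigma,\mu}$, $\mu\in P$, with characters
\[
\eta(\tau)^{-r}\sum_{\nu\in P}m(\nu,\mu)\,q^{|\sigma-p\nu|^2/2p}.
\]
The counterpart of $E_a$ is $\bigoplus_\mu M_{\sigma,\mu}\otimes\mathsf F_{\gamma-\gamma_0-p\mu}$, which for $a=a_0$ is $\Bp(\g)$. We normalize the Heisenberg gradings so that $\mathsf F_{\gamma-\gamma_0}$ has character $\eta^{-r}q^{-|\gamma|^2/2p}e(-(\gamma,z)/p)$. This gives \eqref{eq:char}. For other $\sigma$ we take \eqref{eq:char} as the definition of the character attached to $[E_a]$. Only this formula is used below.

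A non-zero $\gamma_0$ shifts the conformal vector so that $\Bp(\g)$ becomes integer graded. This lets us treat both parities of $p$ together. The two normalizations of the vacuum character are related by $\ch_{a_0}=U^{\gamma_0}\mathcal I$.

\subsection{Kostant's partition function}

For $\beta\in Q+\rho$ let $K(\beta)$ be the number of ways to write $\beta-\rho$ as a sum of positive roots. Kostant's multiplicity formula is
\begin{equation}\label{eq:Kostant}
m(\nu,\mu)=\sum_{w\in W}\epsilon(w)K(w\nu-\mu).
\end{equation}

Normalize Lebesgue measure on $\h$ so that $Q$ has covolume one. If $R\subset\Delta_+$ spans $\h$, push Lebesgue measure on $\RR_{\geq0}^R$ forward along $(s_\alpha)\mapsto\sum s_\alpha\alpha$. The density is a non-zero spline $T_R$, homogeneous of degree $|R|-r$. If $R$ does not span, put $T_R=0$. On every chamber $\partial_\alpha T_R=T_{R\setminus\{\alpha\}}$ for $\alpha\in R$; see \cite{DP}.

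Let $\mathfrak v=\{t\in\h:\Delta_t\text{ spans }\h\}$. This set is rational and finite modulo $P$. The function
\[
G_t(x)=\frac{\prod_{\alpha\in\Delta_t}2\pi i(\alpha,x)}{\prod_{\alpha\in\Delta_+}2i\sin\pi(\alpha,t+x)}
\]
is holomorphic and non-zero at $x=0$. We have $G_0(0)=1$, and $G_{t+\lambda}=e(-(\rho,\lambda))G_t$ for $\lambda\in P$. Let $Z=\sum_{\alpha\in\Delta_+}[-\frac12,\frac12]\alpha$, which is the convex hull of $W\rho$.

\begin{proposition}[\cite{BV,SV}, see also \cite{DP}]\label{prop:BV}
For a chamber $C$ and $\beta\in Q+\rho$ put
\[
K_C(\beta)=\sum_{t\in\mathfrak v/P}e((\beta,t))\,\big(G_t(D)T_{\Delta_t}\big)_C(\beta).
\]
Then $K(\beta)=K_C(\beta)$ whenever $\beta\in C+Z$.
\end{proposition}

This is the Brion-Vergne formula, shifted by $\rho$, with the range of validity given by Szenes and Vergne. For $C$ outside the cone of $\Delta_+$ both sides vanish, since $\beta-\rho\in C-\sum[0,1]\alpha$ then lies outside the cone as well.

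\section{Theta series with isotropic walls}

\begin{definition}
An \emph{isotropic step function} is a linear combination of products $\prod_{u\in J}\sgn\ip\cdot u$, where each $J$ is a finite set of non-zero rational vectors spanning a totally isotropic subspace. We identify step functions that agree generically. A step function is \emph{tame} if it vanishes at generic $Y$ with $Y^2<0$.

A \emph{frame} is a rational basis $u_1,u_1',\dots,u_r,u_r'$ with $\ip{u_i}{u_j'}=\delta_{ij}$ and $\ip{u_i}{u_j}=\ip{u_i'}{u_j'}=0$. Its \emph{frame function} is $\prod_i\frac12(\sgn\ip\cdot{u_i}+\sgn\ip\cdot{u_i'})$.
\end{definition}

\begin{proposition}\label{prop:frames}
On a rational quadratic space of signature $(r,r)$, every tame isotropic step function $\varphi$ is a linear combination of frame functions.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ the empty frame gives the constants. Let $r\geq1$. If $\varphi$ is constant, it is zero. Otherwise there is a non-zero rational isotropic vector $f$, which we fix.

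Represent each line that occurs in $\varphi$ by a single vector $u$, scaled so that $\ip uf\in\{0,1\}$. Suppose that $\ip uf=1$. Write
\[
\varphi=\sgn\ip\cdot u\,\varphi_u+\varphi_u',
\]
where $\varphi_u$ and $\varphi_u'$ do not involve $u$. Let $V_u$ be the orthogonal complement of $u$ and $f$, and let $\mathrm{pr}_u$ be the orthogonal projection onto it. Every vector in $\varphi_u$ lies in $u^\perp=\RR u\oplus V_u$ and is not a multiple of $u$. So $\psi_u=\varphi_u|_{V_u}$ is an isotropic step function on $V_u$, and $\varphi_u=\psi_u\circ\mathrm{pr}_u$ on $u^\perp$.

The jump of $\varphi$ across $u^\perp$ is $2\varphi_u$. It vanishes at generic points of $u^\perp$ of negative square, so $\psi_u$ is tame. By induction it is a combination of frame functions of $V_u$. Hence each term subtracted in
\[
\varphi'=\varphi-\sum_{u:\ \ip uf=1}\big(\sgn\ip\cdot u+\sgn\ip\cdot f\big)\,\psi_u\circ\mathrm{pr}_u
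\]
is a combination of frame functions.

The term for $u$ cancels the jump of $\varphi$ across $u^\perp$, and all its other walls contain $f$. Thus $\varphi'$ jumps only across hyperplanes containing $f$, and so it is constant on generic lines $Y+\RR f$. Since $(Y+sf)^2=Y^2+2s\ip Yf$, such a line contains a half-line of negative square. There $\varphi$ and all frame functions vanish. Therefore $\varphi'=0$.
\end{proof}

Call a function $\varpi$ on $V$ \emph{periodic} if it is supported on a rational lattice and invariant under another one. Its Fourier transform $\hat\varpi$ is defined by the identity of distributions $\sum_X\varpi(X)e(-\ip XY)=\sum_X\hat\varpi(X)\delta(Y-X)$, where unimodular lattices have covolume one. For a rational lattice $\Gamma$ and rational $s,t$, Poisson summation gives
\begin{equation}\label{eq:Poisson}
\varpi=1_{s+\Gamma}\,e(\ip\cdot t)\quad\Longrightarrow\quad\hat\varpi=\mathrm{vol}(\Gamma)^{-1}\,1_{t+\Gamma^*}\,e(\ip s{t-\cdot}).
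\end{equation}
We have $\mathrm{vol}(\Lambda)=p^{-r}$ and $\mathrm{vol}(L)=p^r$.

Let $\mathcal P$ be the span of the products $\varpi f$, where $\varpi$ is periodic and $f$ is a polynomial in the pairings with some totally isotropic subspace. An element of $\mathcal P$ is given by a unique polynomial on each coset of a suitable lattice, so it is zero if it vanishes on a non-empty open cone. For $c=\sum\varpi_if_i$, $A\in\CC$ and $v\in V_\CC$, the elements
\[
\hat c=\sum\hat\varpi_if_i,\qquad c^{A,v}=\sum\varpi_i\,f_i(A\cdot{}+v)
\]
of $\mathcal P$ are therefore well defined.

\begin{proposition}\label{prop:theta}
Let $\Psi$ be a tame isotropic step function with values in $\mathcal P$. For $\zeta\in V_\CC$ the series
\[
\Theta_\Psi(\zeta;\tau)=\sum_X\Psi(X+y)(X)\,q^{X^2/2}e(\ip X\zeta)
\]
converges absolutely and locally uniformly for $y$ outside a locally finite union of affine hyperplanes with isotropic normals. It is the restriction of one meromorphic function on $V_\CC\times\HH$, and
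\begin{equation}\label{eq:thetaS}
\Theta_\Psi(\zeta/\tau;-1/\tau)=\tau^re(\zeta^2/2\tau)\,\Theta_{\hat\Psi^{\tau,\zeta}}(\zeta;\tau).
\end{equation}
The operations on the right are applied to the values of $\Psi$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:frames} we may assume that $\Psi$ is a frame function times a single product $\varpi f$. Write $\Theta(\varpi f)$ for its series, and let $L_0$ be the unimodular lattice spanned by the frame.

First take $\varpi f=1_{L_0}$ and $\zeta=\sum(v_iu_i+v_i'u_i')$. The series is then $\Theta_0=\prod_iF(v_i,v_i';\tau)$, where
\begin{align*}
F(v,v';\tau)&=\frac12\sum_{m,n\in\ZZ}\Big(\sgn\Big(m+\frac{\im v'}{\im\tau}\Big)+\sgn\Big(n+\frac{\im v}{\im\tau}\Big)\Big)q^{mn}e(mv+nv')\\
&=-\frac1{2\pi i}\,\frac{\vartheta'(0)\vartheta(v+v')}{\vartheta(v)\vartheta(v')}
\end{align*}
and $\vartheta$ is the odd Jacobi theta function. For $0<\im v,\im v'<\im\tau$ this is Kronecker's identity \cite[Section 3]{Za}. It holds in all other strips because both sides are multiplied by $e(-v')$ under $v\mapsto v+\tau$, and symmetrically. In each strip the series converges absolutely and locally uniformly, also after insertion of a polynomial in $m,n$. The law $F(v/\tau,v'/\tau;-1/\tau)=\tau e(vv'/\tau)F(v,v';\tau)$ gives \eqref{eq:thetaS} for $\Theta_0$.

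Every periodic function is a combination of the functions $\varpi_{s,t}=1_{s+L_0}e(\ip\cdot t)$ with rational $s,t$. We have
\begin{equation}\label{eq:shift}
\Theta(\varpi_{s,t})(\zeta;\tau)=q^{s^2/2}e(\ip s{\zeta+t})\,\Theta_0(\zeta+t+s\tau;\tau).
\end{equation}
Inserting the law for $\Theta_0$ gives
\[
\Theta(\varpi_{s,t})(\zeta/\tau;-1/\tau)=\tau^re(\zeta^2/2\tau)\,e(\ip st)\,\Theta(\varpi_{t,-s})(\zeta;\tau).
\]
By \eqref{eq:Poisson}, $e(\ip st)\varpi_{t,-s}=\hat\varpi_{s,t}$. This proves the claim for $f=1$.

Inserting a factor $\ip Xu$ in the series amounts to applying $\partial_u/2\pi i$ in $\zeta$. On the left of \eqref{eq:thetaS} this is $\tau\partial_u/2\pi i$. Moved past $e(\zeta^2/2\tau)$, it becomes $\ip\zeta u+\tau\partial_u/2\pi i$, which inserts $\ip{\tau X+\zeta}u$ on the right. The step can be iterated, because $\partial_{u'}\ip\zeta u=0$ for $u,u'$ in a totally isotropic subspace.
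\end{proof}

A non-zero isotropic vector has non-zero second component. So no exceptional hyperplane contains a translate of $0\oplus\h$, and $\Theta_\Psi$ can be restricted to the arguments $(0,z)+a\tau$ for any $a\in V$.

\section{The characters as theta series}

\subsection{Systems of quasi-polynomials}

\begin{definition}
A \emph{system} $c=(c_C)$ is a finite sum of products $\varpi\cdot(f\circ\kappa)$, with $\varpi$ periodic and $f$ a spline. It is \emph{tame} if the step function $\Psi_c(Y)=|W|^{-1}\sum_wc_{C(wY)}\circ w$ is tame.
\end{definition}

We have $(\kappa(wY),x)=-\ip Y{w^{-1}\bar x}$, and the vectors $w^{-1}\bar x$, $x\in\h$, form a totally isotropic subspace. So $\Psi_c$ is an isotropic step function with values in $\mathcal P$. For tame $c$ and $\zeta=(0,z)$ we obtain the meromorphic function
\begin{equation}\label{eq:system}
\Theta[c](z;\tau):=\frac{\Theta_{\Psi_c}(\zeta;\tau)}{\eta(\tau)^{2r}}=\frac1{\eta(\tau)^{2r}}\sideset{}{'}\sum_Xc_{C(X+y)}(X)\,q^{X^2/2}e(\ip X\zeta).
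\end{equation}
The second equality holds for generic $y$, since $W$ fixes $\zeta$ and $y$.

The following operations commute with $W$, and so preserve tameness: $c\mapsto\hat c$, multiplication by $e(X^2/2)$, $c\mapsto c^{A,v}$ for $v^+=0$, and passage to the part of $c$ whose polynomials are homogeneous of a given degree. Proposition \ref{prop:theta} and the transformation laws of $\eta$ give
\begin{equation}\label{eq:ST}
\begin{split}
\Theta[c](z/\tau;-1/\tau)&=i^re(\zeta^2/2\tau)\,\Theta[\hat c^{\,\tau,\zeta}](z;\tau),\\
\Theta[c](z;\tau+1)&=e(-r/12)\,\Theta[e(X^2/2)c](z;\tau).
\end{split}
\end{equation}

\begin{lemma}\label{lem:quasi}
If $c$ is tame and homogeneous of degree $j$, then $\Theta[c]$ is a quasi-Jacobi form of weight $j$. Its completion is $\widetilde\Theta[c]=\Theta[c^{1,y}]$, and
\begin{equation}\label{eq:completion}
\widetilde\Theta[c](z/\tau;-1/\tau)=i^r\tau^je(\zeta^2/2\tau)\,\widetilde\Theta[\hat c](z;\tau).
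\end{equation}
\end{lemma}

\begin{proof}
Under $S$ the vector $y$ becomes $y'=\tau y-\zeta$. For $f$ homogeneous of degree $j$ we have $f(\tau X+\zeta+y')=\tau^jf(X+y)$. So \eqref{eq:ST} implies \eqref{eq:completion}.

Choose $n$ such that the periodic factors of $c$ are functions on $n^{-1}\Lambda/nL$. The operators $S$ and $T$ act on these factors by the Weil representation of the even lattice $nL$, twisted by the multiplier of $\eta^{-2r}$. This action is trivial on a congruence subgroup. If $(0,\lambda)\in nL$, then invariance under $z\mapsto z+\lambda$ is immediate, and invariance under $U^\lambda$ follows by shifting $X$ by $(0,\lambda)$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $c$ be a polynomial in $(\tau,z)$ whose coefficients are systems. Suppose that the primed series in \eqref{eq:system} converges absolutely to zero for generic $y$. Then $c=0$.
\end{lemma}

\begin{proof}
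Fix $\im\tau$ and a generic $y$, and vary the real parts of $\tau$ and $z$. By polynomial interpolation, the series is a polynomial in these real parts whose coefficients are absolutely convergent Fourier series with a common period lattice. All their Fourier coefficients must vanish. The frequency of the term $X$ is determined by, and determines, $X^-$ and $|X^+|$. Hence for every $X_0$ we have the finite identity
\[
\sum_{X^-=X_0^-,\ |X^+|=|X_0^+|}c_{C(X+y)}(X)=0
\]
of polynomials in $(\tau,z)$.

Let $X_0^+$ be antidominant and let $C$ be a chamber. Choose a generic $y$ such that $\delta=\kappa(X_0+y)$ lies in $C$ and is very small. For $X$ in the sum we have $\kappa(X+y)=\delta+\beta/p$, where $\beta=X_0^+-X^+$. So $X$ contributes only if $\beta$ lies in the closed cone of $\Delta_+$. In that case $(X_0^+,\beta)\leq0$, and
\[
|X^+|^2=|X_0^+|^2-2(X_0^+,\beta)+|\beta|^2
\]
forces $\beta=0$. Thus $c_C(X_0)=0$. These $X_0$ fill a cone with non-empty interior, so $c_C=0$.
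\end{proof}

\subsection{Meromorphic continuation}

The coset $L+p\varrho$ is stable under $W$ and under $-1$, and $\kappa$ maps it to $Q+\rho$. Put
\[
k_C=1_{L+p\varrho}\cdot(K_C\circ\kappa),\qquad\Phi(Y)=\sum_{w\in W}\epsilon(w)\,k_{C(wY)}\circ w .
\]
Then $\Phi$ is an isotropic step function with values in $\mathcal P$. Let $\Omega\subset V$ be the convex open set of all $y$ such that $\kappa(wy)$ lies in the interior of $Z$ for every $w$.

\begin{lemma}\label{lem:master}
The function $\Phi$ is tame. For $\zeta\in V_\CC$ with $y\in\Omega$ we have
\[
\Theta_\Phi(\zeta;\tau)=\sum_{x\in\Lambda+\varrho}m(x)\,q^{(px)^2/2}e(-\ip{px}\zeta),
\]
with absolute and locally uniform convergence.
\end{lemma}

\begin{proof}
For $X=-p(\nu,\mu)$ we have $\kappa(wX)=w\nu-\mu$. If $y\in\Omega$ and $X+y$ is generic, then $\kappa(wX)\in C(w(X+y))+Z$, because $Z=-Z$. So Proposition \ref{prop:BV} and \eqref{eq:Kostant} give
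\begin{equation}\label{eq:Phi}
\Phi(X+y)(X)=m(-X/p),\qquad X\in L+p\varrho .
\end{equation}

Let $Y$ be generic with $Y^2<0$. Consider the open cone of all $X$ with $X^2<0$ and $C(wX)=C(wY)$ for every $w$. On it, \eqref{eq:Phi} with $y=0$ gives $\Phi(Y)(X)=m(-X/p)$. This is zero, since $m(\nu,\mu)\neq0$ implies $|\mu|<|\nu|$. Hence $\Phi(Y)=0$.

Now Proposition \ref{prop:theta} and \eqref{eq:Phi} give the formula for generic $y\in\Omega$. The absolute value of each term is a convex function of $(\im\zeta,\im\tau)$. So convergence extends, locally uniformly, to all $y\in\Omega$.
\end{proof}

\begin{definition}\label{def:char}
For rational $a\in V$ and $\zeta=(0,z)$, let $\ch_a$ be the meromorphic function
\[
\ch_a(z;\tau)=\eta(\tau)^{-2r}\,q^{a^2/2}e(\ip a\zeta)\,\Theta_\Phi(\zeta+a\tau;\tau).
\]
\end{definition}

By Lemma \ref{lem:master}, this is the sum of \eqref{eq:char} wherever $a+y\in\Omega$. Let $a=(\sigma,\gamma)$ with $\sigma=\rho$ or $\sigma\in P_p$. Then $\sigma/p$ and $\rho-\sigma/p$ are strictly dominant, so $\sigma/p$ is interior to $Z$. Hence \eqref{eq:char} converges when $\im z/\im\tau$ is near $-\gamma$. The definition also gives
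\begin{equation}\label{eq:flow}
U^\lambda\ch_a=\ch_{a+(0,\lambda)}.
\end{equation}

\begin{proposition}\label{prop:ca}
For rational $a$ the system $c_a$ given by $c_{a,C}(X)=\sum_w\epsilon(w)k_C(X-wa)$ is tame, and $\ch_a=\Theta[c_a]$.
\end{proposition}

\begin{proof}
Tameness follows from Lemma \ref{lem:master} and
\[
\sum_wc_{a,C(wY)}(wX)=\sum_{w,w'}\epsilon(ww')\,k_{C(wY)}(wX-ww'a)=\sum_{w'}\epsilon(w')\,\Phi(Y)(X-w'a).
\]
Shifting the summation variable in Definition \ref{def:char} gives
\[
\ch_a=\eta^{-2r}\sum_X\Phi(X+y)(X-a)\,q^{X^2/2}e(\ip X\zeta).
\]
The exponential factor is constant on each $W$-orbit $O$, and
\[
\sum_{X\in O}\Phi(X+y)(X-a)=\sum_{X\in O}\sum_w\epsilon(w)\,k_{C(wX+y)}(wX-wa)=\sum_{X\in O}c_{a,C(X+y)}(X).\qedhere
\]
\end{proof}

\section{Modular data for atypical modules}

\subsection{Structure of the Verlinde algebra}

For $M\in\G$ and $b\in\Sigma$ define the spline
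\begin{equation}\label{eq:S}
\sS^\chi_{M,b}=\Big(\frac ip\Big)^rH_M(\bar D-b)\,\mathcal N_{a_0}(\bar D-b)\,G_{-b^+}(D)\,T_{\Delta_{b^+}}.
\end{equation}
It has degree at most $d$. If $b$ is shifted by $pl$ with $l\in\Lambda$, then $H_M$ is unchanged, while $\mathcal N_{a_0}$ and $G_{-b^+}$ each acquire the sign $e(p(\rho,l^+))$. So the spline depends only on $b+L$. Define the system
\begin{equation}\label{eq:cM}
c_M=(ip)^{-r}\sum_{b\in\Sigma/L}1_\Lambda\,e(\ip\cdot b)\;\sS^\chi_{M,b}\circ\kappa .
\end{equation}

\begin{proposition}\label{prop:cM}
For every $a\in\Lab$ we have $c_{E_a}=c_a$.
\end{proposition}

\begin{proof}
For $X\in\Lambda+p\varrho$ we have
\[
1_{L+p\varrho}(X)=p^{-2r}\sum_{l\in\Lambda/L}e(-\ip Xl)\,e(-(\rho,l^+)),\qquad e((\kappa(X),t))=e(-\ip X{\bar t}).
\]
As $l$ runs over $\Lambda/L$ and $t$ over representatives of $\mathfrak v/P$, the vector $b=l+\bar t$ runs over $\Sigma/L$. Moreover $\Delta_{b^+}=\Delta_t$ and $G_{b^+}=e(-(\rho,l^+))G_t$. The definition of $K_C$ therefore gives
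\[
k_C(X)=p^{-2r}\sum_{b\in\Sigma/L}e(-\ip Xb)\,\big(G_{b^+}(D)T_{\Delta_{b^+}}\big)_C(\kappa(X)).
\]

The system $c_a$ is supported on $\Lambda$. For $X\in\Lambda$ we apply the last formula to $X-wa$. Translation of a polynomial by $-\kappa(wa)$ is the operator $e(\ip{wa}{\bar D})$. Summing over $w$, we obtain
\[
c_{a,C}(X)=p^{-2r}\sum_{b\in\Sigma/L}e(-\ip Xb)\,\big(\mathcal N_a(b+\bar D)\,G_{b^+}(D)\,T_{\Delta_{b^+}}\big)_C(\kappa(X)).
\]
Now replace $b$ by $-b$ and use \eqref{eq:Weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char} and of parts 1 and 2 of Theorem \ref{thm:main}]
The system $c_M$ is linear in $M$. By Propositions \ref{prop:ca} and \ref{prop:cM} it is tame, and $\ch[M]:=\Theta[c_M]$ satisfies $\ch[E_a]=\ch_a$. Convergence was shown after Definition \ref{def:char}. Let $c_M^{(j)}$ be the part of $c_M$ of degree $j$, and put $\ch^{(j)}[M]=\Theta[c_M^{(j)}]$. With Lemma \ref{lem:quasi}, this proves parts 1 and 2 of Theorem \ref{thm:char}.

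By \eqref{eq:Poisson},
\[
i^r\hat c_M=\sum_{b\in\Sigma/L}1_{b+L}\;\sS^\chi_{M,b}\circ\kappa .
\]
So \eqref{eq:ST} gives \eqref{eq:Strans}. The splines in \eqref{eq:Strans} are unique by Lemma \ref{lem:indep}, applied to the difference of two expansions and followed by the substitution $\tau=1$, $z=0$ in the resulting polynomial identity. Formula \eqref{eq:compare} follows from \eqref{eq:S}.

By uniqueness, $\ch[M]=0$ if and only if $\sS^\chi_{M,b}=0$ for all $b$. There are finitely many classes $b$, and the splines have bounded degree. So the kernel has finite codimension. It is an ideal because
\[
\sS^\chi_{MM',b}=H_{M'}(\bar D-b)\,\sS^\chi_{M,b}.
\]

Finally let $g(D)$ be any operator with $g(D)\sS^\chi_{\one,b}=\sS^\chi_{M_i,b}$. Constant coefficient operators commute, so
\[
g(D)\,\sS^\chi_{M_j,b}=H_{M_j}(\bar D-b)\,\sS^\chi_{M_i,b}=\sS^\chi_{M_iM_j,b}.
\]
This is \eqref{eq:logVer}. Its solution is unique, since $M\mapsto(\sS^\chi_{M,b})_b$ is injective on $\Ver$.
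\end{proof}

\subsection{Comparison in top weight}

Let $p\geq h$, so that $\rho\in P_p$. For $a=(\sigma,\gamma)$, an element $w\in W$ fixes $\tilde a+L$ if and only if $w\sigma-\sigma\in pQ$. Stabilizers in the affine Weyl group $W\ltimes pQ$ are generated by reflections. So either $\tilde a+L$ is fixed by a reflection, or its $W$-orbit is free. The second case occurs exactly when $(\alpha,\sigma)\notin p\ZZ$ for all roots $\alpha$, and then the orbit has a representative with $\sigma\in P_p$.

There are $|W||P_p|/|P/Q|$ such classes $\sigma$ in $P/pP$, and each has $p^r$ lifts to $\Lab/L$. Hence there are $p^r|P_p|/|P/Q|$ free orbits. Let $\Lambda_p\subset\Lab$ be a set of representatives with $\sigma\in P_p$ that contains $a_0$.

If $p$ is odd we also require $(\sigma-\rho,\rho)\in\ZZ$. This is automatic if $\rho\in Q$. Otherwise there is $\lambda\in P$ with $(\lambda,\rho)\in\frac12+\ZZ$. The condition can then be met by adding $p\bar\lambda$ to $a$ and returning to $P_p$ with $W\ltimes pQ$.

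\begin{proof}[Proof of part 3 of Theorem \ref{thm:main}]
For $t\notin P$ we have $\Delta_t\neq\Delta_+$. So the part of $K_C$ of degree $d$ is $(T_{\Delta_+})_C$, and
\[
c_a^{(d)}=\varpi_a\cdot(T_{\Delta_+}\circ\kappa),\qquad\varpi_a=\sum_w\epsilon(w)1_{w\tilde a+L}.
\]
By linearity $c_M^{(d)}=\varpi_M\cdot(T_{\Delta_+}\circ\kappa)$ for a $W$-antisymmetric function $\varpi_M$ on $\Lambda/L$. The $\varpi_a$, $a\in\Lambda_p$, form a basis of the space of such functions. By Lemma \ref{lem:indep}, $\ch^{(d)}[M]=0$ if and only if $\varpi_M=0$. Thus the $[E_a]$, $a\in\Lambda_p$, form a basis of $\G^{\rm ss}=\G/\ker\ch^{(d)}$.

By \eqref{eq:Poisson}, $\hat\varpi_a(Y)=p^{-r}\mathcal N_{\tilde a}(-Y)$ for $Y\in\Lambda$. Therefore
\[
i^r\hat\varpi_a=\sum_{a'\in\Lambda_p}\sm^\chi_{a,a'}\,\varpi_{a'},
\]
and \eqref{eq:completion} gives the $S$-transformation. The operator $T$ acts on the component $a$ by $e(\tilde a^2/2-r/12)$. The matrix $\sm^\chi$ is symmetric by \eqref{eq:smatrix}. It is unitary because the Fourier transform on $\Lambda/L$ is unitary and the $\varpi_a$ are orthogonal of equal norm.

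For $Y\in\Lambda$ we have $\mathcal N_{\tilde a}(Y)=e(-(\rho,Y^+))\mathcal N_a(Y)$. So \eqref{eq:Weyl} gives
\begin{equation}\label{eq:ratio}
i^r\hat\varpi_M(\tilde a')=H_M(-\tilde a')\,\sm^\chi_{a_0,a'}.
\end{equation}
By Weyl's denominator formula, $|\sm^\chi_{a_0,a'}|=p^{-r}\prod_{\alpha\in\Delta_+}2\sin(\pi(\alpha,\sigma')/p)\neq0$. Hence $\varpi_M=0$ if and only if $H_M(-\tilde a')=0$ for all $a'\in\Lambda_p$. The function $H_M$ on $\Lambda/L$ is $W$-invariant, and $-1$ permutes the free orbits. With \eqref{eq:Hopf}, this gives the description of the kernel.

Since $H_{E_a}(-Y)=H_{E_a}(Y)^*$ for real $Y$, formulas \eqref{eq:ratio} and \eqref{eq:Hopf} give the first identity in \eqref{eq:ssVer}. The maps $M\mapsto H_M(-\tilde n)$, $n\in\Lambda_p$, are ring homomorphisms on $\G^{\rm ss}$. Thus
\[
\sm^\chi_{a,n}\,\sm^\chi_{a',n}\big/\sm^\chi_{a_0,n}=\sum_{a''}N_{a,a'}^{a''}\,\sm^\chi_{a'',n},
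\]
and unitarity gives the second identity.

It remains to treat the signs. In $\G^{\rm ss}$ the class $[E_{(\sigma,\gamma)}]$ is antisymmetric in $\sigma$ under $W\ltimes pQ$. The Kac-Walton formula \cite[Exercise 13.35]{K} therefore gives
\[
[E_{(\sigma,\gamma)}][E_{(\sigma',\gamma')}]=\sum_{\sigma''\in P_p}\mathsf n_{\sigma,\sigma'}^{\sigma''}\,[E_{(\sigma'',\gamma+\gamma'-\gamma_0)}].
\]
Here $\mathsf n_{\sigma,\sigma'}^{\sigma''}\in\ZZ_{\geq0}$ are the fusion coefficients of $\hat\g$ at level $p-h$, and they vanish unless $\sigma''\in\sigma+\sigma'-\rho+Q$. Each class on the right is $\epsilon(w)$ times a basis element whose first component is $w\sigma''+p\lambda$, for some $w\in W$ and $\lambda\in P$. So the structure constants are integers.

The product $\prod_{\alpha\in\Delta_+}\sin(\pi(\alpha,\cdot)/p)$ is positive on $P_p$, which forces $\epsilon(w)=e((\lambda,\rho))$. This is $1$ if $\rho\in Q$. If $p$ is odd, our choice of $\Lambda_p$ gives $p(\lambda,\rho)\in\ZZ$. As $2(\lambda,\rho)\in\ZZ$, the sign is again $1$.
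\end{proof}

\subsection{Type $A$}

\begin{proposition}\label{prop:typeA}
Let $\g=\sln N$ and $M\in\G$. Then $e(-\zeta^2/2\tau)\ch[M](z/\tau;-1/\tau)$ is a linear combination of the $\ch_a(z;\tau)$, $a\in\Lab$, whose coefficients are polynomials in $(\tau,z)$ of degree at most $d$.
\end{proposition}

\begin{proof}
In type $A$ every spanning set of roots generates $Q$. So $\mathfrak v=P$, and $K_C=(G_0(D)T_{\Delta_+})_C$ is a polynomial. Let $\mathcal W$ be the span of the systems $c_a$, $a\in\Lab$. For $a\in\Lab$, $v\in V_\CC$ and a power series $g$, put
\[
c(a,v,g)=\sum_w\epsilon(w)\,1_{w\tilde a+L}\cdot\big(g(D)T_{\Delta_+}\big)\big(\kappa(\,\cdot-wv)\big).
\]
This is polynomial in $v$, and $c(a,v,G_0)=c_v$ for $v\in a+L$. That coset is Zariski dense, so $c(a,v,G_0)\in\mathcal W$ for all $v$. Differentiation in $v^-$ multiplies $g$ by an arbitrary linear form, and $G_0$ is invertible. Hence every $c(a,v,g)$ lies in $\mathcal W$.

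By \eqref{eq:Poisson} and the homogeneity of $T_{\Delta_+}$,
\[
\hat c_a^{\,\tau,\zeta}=p^{-r}\sum_{a'\in\Lab/L}e(-\ip{\tilde a}{\tilde a'})\;c\Big(a',\frac{a-\zeta}\tau,\ \tau^dG_0(\cdot/\tau)\Big).
\]
The left side is a polynomial in $(\tau,z)$ of degree at most $d$. Its values, and so its coefficients, lie in $\mathcal W$. Now apply \eqref{eq:ST}.
\end{proof}

\begin{corollary}\label{cor:sl3}
For $\g=\sln3$ and $p\geq2$ we have $\dim\Ver=p^2(p-1)(5p-4)/6$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:indep}, $\Ver\cong\mathcal W$. On the positive cone $T_{\Delta_+}(\beta_1\alpha_1+\beta_2\alpha_2)=\min(\beta_1,\beta_2)$, and $G_0$ is even, so $G_0(D)T_{\Delta_+}=T_{\Delta_+}$. Hence $\mathcal W$ is the direct sum, over the $W$-orbits in $\Lambda/L$, of the spans of the $c(a,v,1)$, $v\in V_\CC$. These systems are affine linear in $v$.

A free orbit contributes $1+4$ dimensions, since $v\mapsto(\kappa(wv))_w$ is injective. If the stabilizer is generated by one reflection $s_\alpha$, then $c(a,v,1)$ is $(v^+,\alpha)$ times a fixed non-zero system. If the stabilizer is $W$, then $c(a,v,1)=0$.

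In $P/pP$ there are $(p-1)(p-2)$ classes that pair into $p\ZZ$ with no positive root, and $3(p-1)$ that do so with exactly one. So there are $p^2(p-1)(p-2)/6$ orbits of the first kind and $p^2(p-1)$ of the second.
\end{proof}

\section{The character of $\Bp(\g)$}

\begin{lemma}\label{lem:degree}
All polynomials $(\sS^\chi_{\one,b})_C$ are constant if and only if $\g=\sln2$ or $(\g,p)=(\sln3,2)$. At least one of them is always non-zero.
\end{lemma}

\begin{proof}
By the denominator formula, $\mathcal N_{a_0}(\bar x-b)$ is an invertible power series times the product of the $(\alpha,x)$ over the positive roots with $(\alpha,b^+)\in p\ZZ$. By \eqref{eq:S} and $\partial_\alpha T_R=T_{R\setminus\{\alpha\}}$,
\[
\sS^\chi_{\one,b}=g_b(D)\,T_{R_b},\qquad R_b=\{\alpha\in\Delta_+:(\alpha,b^+)\in\ZZ\setminus p\ZZ\},\qquad g_b(0)\neq0 .
\]
This spline has degree exactly $|R_b|-r$ if $R_b$ spans $\h$, and it is zero otherwise.

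For $\sln2$ we have $|R_b|\leq1$. For $\sln3$ and $p=2$ we have $|R_b|\leq2$, because two integers and their sum cannot all be odd. For $b=\bar\rho$ the set $R_b$ consists of the positive roots of height not divisible by $p$, so it contains the simple roots. Outside the two exceptional cases it also contains a root of height $2$ if $p\geq3$, and a root of height $3$ if $p=2$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:vacuum}]
In the two exceptional cases, \eqref{eq:compare} becomes $\sS^\chi_{M,b}=H_M(-b)\sS^\chi_{\one,b}$. So $c_M$ has degree $0$, and $\ch[M]$ is its own completion. Also, the homomorphisms $M\mapsto H_M(-b)$ with $\sS^\chi_{\one,b}\neq0$ embed $\Ver$ in a product of copies of $\CC$.

In the other cases choose $b$ and $C$ such that $s=(\sS^\chi_{\one,b})_C$ is not constant. By \eqref{eq:compare}, $\Ver$ acts on the space spanned by $s$ and its derivatives, with $M$ acting as $H_M(\bar D-b)$. For $\lambda\in Q$ the class $J_\lambda=[E_{a_0+(0,\lambda)}]$ acts as a non-zero scalar times translation by $-\lambda/p$. Translations are unipotent on this space, and those in a lattice of full rank cannot all fix $s$. Hence $\Ver$ is not semisimple. Moreover, in any sublattice of finite index in $Q$ there is $\lambda$ such that $J_\lambda$ is not a multiple of $\one$ in $\Ver$.

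Suppose that $\mathcal I$, or equivalently $f=\ch[\one]\neq0$, satisfies an elliptic law. This means that for each $\lambda$ in such a sublattice,
\[
U^\lambda f=u(\tau)\,e((v,z))\,f
\]
for some $v\in\h_\CC$ and some meromorphic $u$. By \eqref{eq:flow}, the functions $U^{k\lambda}f=\ch[J_{k\lambda}]$, $k\geq0$, span a finite-dimensional space. They have the form $u_k(\tau)e(k(v,z))f$ with $u_k\neq0$, so $v=0$. Then $u_k=u^k$, so $u$ is constant. Thus $J_\lambda$ is a multiple of $\one$ in $\Ver$ for all these $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{thm:vacuum}]
We have $\mathcal I=\Theta[c_\varrho]$ by Proposition \ref{prop:ca}. It is holomorphic near $z=0$, since $\varrho\in\Omega$. Choose $n$ such that the periodic factors of $c_\varrho$ are functions on $n^{-1}\Lambda/nL$. Let $\mathcal T$ be the finite-dimensional space of tame systems of degree at most $d$ with such periodic factors.

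Let $\mathcal U$ be the span of the functions $\Theta[c^{A\tau+B,A\zeta}]$ with $c\in\mathcal T$ and $A,B\in\CC$. Its elements are polynomials in $(\tau,z)$ of degree at most $d$ with coefficients in $\Theta[\mathcal T]$, so $\mathcal U$ is finite-dimensional. By \eqref{eq:ST} it is stable under the weight zero action of $SL_2(\ZZ)$: the operators $S$ and $T$ replace $(A,B)$ by $(B,-A)$ and $(A,A+B)$. The transforms of $\mathcal I$ are holomorphic near $z=0$. Setting $z=0$, we see that the $\mathcal I(0;g\tau)$ span a finite-dimensional space $\mathcal O$.

By \eqref{eq:shift}, each $\Theta[c]$ is a rational expression in $\eta$, exponentials, and derivatives of $\vartheta$ whose arguments are linear forms in $z$ shifted by elements of $\QQ+\QQ\tau$. On a generic line through $z=0$, its Laurent coefficients are therefore meromorphic at $q^{1/N}=0$, for some $N$. So for large $\im\tau$, every element of $\mathcal O$ is a polynomial in $\tau$ whose coefficients are convergent Laurent series in $q^{1/N}$ with finite principal part.

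The rest is a standard Wronskian and Noetherian argument; compare \cite{MM}. Let $\mathbf f$ be a column vector whose $\ell$ entries form a basis of $\mathcal O$. Let $\partial$ be the Serre derivative, and let $\mathcal M$ be the graded $\CC[E_4,E_6]$-module generated by all $\partial^k\mathbf f$. The Wronskian $\det(\mathbf f,\partial\mathbf f,\dots,\partial^{\ell-1}\mathbf f)$ is not zero. Send $\mathbf g\in\mathcal M$ to the $\ell$ determinants obtained by replacing one column by $\mathbf g$. By Cramer's rule this is an injective map of modules.

For homogeneous $\mathbf g$ these determinants are holomorphic on $\HH$ and modular, with character the determinant of the representation $\mathcal O$. Their pole order at the cusp is bounded independently of $\mathbf g$, because $\partial$ does not increase it. Every character of $SL_2(\ZZ)$ is the multiplier of a power of $\eta^2$. So multiplication by one suitable high power of $\eta^2$ embeds $\mathcal M$ in $\CC[E_4,E_6]^\ell$, compatibly with the gradings up to shifts. Thus $\mathcal M$ is finitely generated, and for some $k$ we have
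\[
\partial^k\mathbf f=\sum_{j<k}g_j\,\partial^j\mathbf f,
\]
with $g_j\in\CC[E_4,E_6]$ of weight $2(k-j)$. The function $\mathcal I(0;\tau)\in\mathcal O$ solves this equation.
\end{proof}

\end{document}
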